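\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kj}{{\mathcal J}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\kt}{{\mathcal T}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IG}{{\mathbb G}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\gothc}{{\mathfrak c}}
\newcommand{\gothp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\isom}{\cong}
\newcommand{\tensor}{\otimes}
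\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Exceptional symplectic moduli spaces and Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli spaces of bundles on a general elliptic K3 surface with structure
groups $\SL_3$, $G_2$, $\Spin_8$, $E_6$, $E_8$ and second Chern numbers
$6,7,8,9,10$ are shown to have components that carry Lagrangian fibrations.
Modulo a finite group, the associated Jacobian fibrations have symplectic
compactifications that deform to the intermediate Jacobian fibrations of prime
Fano threefolds of genus $6,5,4,3,2$. This places the relation between
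O'Grady's tenfold and cubic threefolds in a series that ends with $E_8$ and
sextic double solids. None of the five later members has a symplectic
resolution.
\end{abstract}

\subjclass{Primary 14J60; Secondary 14D20, 14J28, 14J42, 14J45, 14K30}

\maketitle

\section{Introduction}

Is O'Grady's tenfold an isolated accident? Kaledin, Lehn and Sorger \cite{KLS}
examined the moduli spaces $M_v$ of sheaves on a K3 surface for a general
polarisation and a non-primitive Mukai vector of positive square. They found
that only those of O'Grady's type \cite{OG} have a symplectic resolution. The
tenfold is exceptional in a second way: it deforms to a family of intermediate
Jacobians of cubic threefolds \cite{LSV,KLSV}.

In this paper we show that the second phenomenon belongs to a series. To see
the series one has to vary the structure group.

Let $V$ be a prime Fano threefold of genus $g$, so that $\Pic(V)=\IZ K_V$ and
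$-K_V^3=2g-2$, and put $n=h^{2,1}(V)$. For $g\le10$ a general K3 surface $S$ of
genus $g$ is an anticanonical divisor in an $n$-dimensional family of such
threefolds \cite{Beauville}. Their intermediate Jacobians form an integrable
system of dimension $2n$ \cite{IM,Markushevich}, which we call the
{\sl K3--Fano system} of $S$. On the other hand, let $G$ be a simple and simply
connected group with dual Coxeter number $h^\vee$. Stable $G$-bundles on a K3
surface depend on $2(h^\vee c_2-\dim G)$ parameters. Our starting point is that
the last row of the following table is the list of Hodge numbers
$h^{2,1}(V)$, see \cite{IP}. All the groups belong to Deligne's exceptional
series \cite{Deligne}.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccc}
g&2&3&4&5&6&7&8\\\hline
G&E_8&E_6&\Spin_8&G_2&\SL_3&\SL_2&\SL_2\\
h^\vee&30&12&6&4&3&2&2\\
c_2=12-g&10&9&8&7&6&5&4\\
h^\vee c_2-\dim G&52&30&20&14&10&7&5
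\end{array}
\end{equation}
The genera fall into five groups.

1) For $g=9,10,12$ the intermediate Jacobian is the Jacobian of a curve of
genus $12-g$. The table continues with the trivial group, and with
$\Hilb^{12-g}$ of a K3 surface as moduli space.

2) For $g=7$ the moduli space is the smooth variety $M_{(2,0,-3)}$, and the
intermediate Jacobian is the Jacobian of a curve of genus $7$.

3) For $g=8$ the moduli space is O'Grady's space $M_{2v_0}$, where
$v_0=(1,0,-1)$. A threefold of genus $8$ has the intermediate Jacobian of a
cubic threefold. Here the coincidence is explained by \cite{LSV,KLSV}.

4) For $g=6$ the moduli space is $M_{3v_0}$, one of the locally factorial
singular spaces of \cite{KLS}. The threefolds are the Gushel--Mukai threefolds.

5) For $g=5,4,3,2$ the group is no longer of type $A$. The threefolds are the
intersections of three quadrics, the intersections of a quadric and a cubic,
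the quartics, and the sextic double solids.

We explain the coincidence in cases 4) and 5). Let $\Gamma=\Out(G)$ for
$3\le g\le6$, and let $\Gamma=\IZ/2$ for $g=2$.\\

\noindent
{\bf Theorem A} --- {\sl Let $2\le g\le6$. Let $S_0$ be a general elliptic K3
surface with a section, with a polarisation close to the fibre class. The moduli
space of stable $G$-bundles on $S_0$ with $c_2=12-g$ has an irreducible
component $M$ of dimension $2n$ with the following properties.
\begin{enumerate}
\item A dense open subset of $M$ has a Lagrangian fibration that is a torsor
under a principally polarised abelian scheme $P$. The group $\Gamma$ acts on
$P$.
\item There is a flat projective family of symplectic varieties over a pointed
curve whose special fibre is birational to $P/\Gamma$ and whose general fibre
is birational to the K3--Fano system of a general K3 surface of genus $g$.
\item For $g=3,4,6$ the variety $P/\Gamma$ is birational to $M/\Out(G)$.
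\end{enumerate}}

\medskip
In particular, the quotient of $M_{3v_0}$ by duality has a symplectic model
that deforms to the system of Gushel--Mukai threefolds. The first exceptional
property of the tenfold is not inherited by the series:\\

\noindent
{\bf Theorem B} --- {\sl For $2\le g\le6$, neither $P/\Gamma$ nor the K3--Fano
system of a general K3 surface of genus $g$ is birational to a projective
symplectic manifold.}\\

So the series yields no new smooth examples. We do not decide whether the
torsor is trivial for $g=2,5$, nor whether the moduli space has other
components for $g\le5$.

Each side of Theorem A has been studied before. The description of bundles on
elliptic fibrations by cameral curves and del Pezzo fibrations is due to
Friedman, Morgan and Witten \cite{FMW,FM} and to Donagi \cite{Donagi}. The
relation to intermediate Jacobians of del Pezzo fibrations is due to Kanev
\cite{Kanev} and to Curio and Donagi \cite{CD}. Sections \ref{sec:cameral} and
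\ref{sec:bundles} adapt these ideas. The groups in \eqref{eq:table} are known in
string theory as the generic structure groups of $E_8$-instantons of small
charge \cite{MV}. The degeneration of K3 surfaces to the tangent developable of
a rational normal curve goes back to Shah \cite{Shah} in low genus, and
tangent developables in Fano threefolds were studied in \cite{MU,IS}. Singular
Fano threefolds of the Weierstrass type that we meet were classified by Jahnke
and Radloff \cite{JR}. For the compactifications we use a criterion of Sacc\`a
\cite{Sacca} and an argument from \cite{KLSV}. Carini \cite{Carini} studies the
quotient by an involution of a moduli space of the same type as $M_{3v_0}$. The
case $g=6$ may overlap with work announced in \cite{Carini,Sacca}.

What is new here is the link between the two sides. It rests on a degeneration
of the Fano threefolds in which their intermediate Jacobians do not degenerate.

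\section{Notation and conventions, plan of the paper}

\subsection{The underlying surface.}
We work over $\IC$ and fix $g$ with $2\le g\le6$. Let $S^m$ be the space of
binary forms of degree $m$, with $S^m=0$ for $m<0$. We choose general forms
$f_0\in S^8$ and $h_0\in S^{12}$. Let $\pi:S_0\to\IP^1$ be the K3 surface
$$y^2=x^3+f_0(s)x+h_0(s).$$
Its fibres $E_s$ are smooth or nodal. We denote the zero section by $\sigma$
and the fibre class by $\varphi$. Stability refers to $\sigma+N\varphi$ with
$N\gg0$.

\subsection{The parameter space.}\label{subsec:parameters}
Let $A$ be the graded vector space of all tuples $b=(f_j,h_j)_{j\ge1}$ with
$$f_j\in S^{8-jg},\qquad h_j\in S^{12-jg},$$
where $f_j$ and $h_j$ have weight $j$. For $g=2$ we add one more coordinate $c$
of weight $2$. For $g=2,\ldots,6$ the weights are
$$1^{18}2^{15}3^{10}4^65^36,\qquad 1^{16}2^{10}3^44,\qquad 1^{14}2^63,\qquad
1^{12}2^3,\qquad 1^{10}2.$$
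Hence the weighted projective space $B=\IP(A)$ has dimension $n$. Put
$$F=\sum_{j\ge0}f_jt^j,\qquad H=\sum_{j\ge0}h_jt^j.$$
The action of $\IC^*$ on $A$ amounts to rescaling $t$.

For $g=2$ we identify $S^{2m}$ with the ternary forms of degree $m$ in
$a_0,a_1,a_2$ that are harmonic for $q=a_0a_2-a_1^2$. Then $F$ and $H$ are forms
of degree $4$ and $6$ on the quadric $q+ct^2=0$. A square root of $c\ne0$
identifies this quadric with $\IP^1\times\IP^1$, with coordinates $(s,r)$, in
such a way that $t=0$ is the diagonal. For $c=1$ the pair $(F,H)$ runs through
all forms of bidegrees $(4,4)$ and $(6,6)$ that restrict to $(f_0,h_0)$ on the
diagonal.

Let $\widetilde B\to B$ be the Galois cover with group $\Gamma$ obtained by
adjoining, for $g=2,\ldots,6$ respectively,
\begin{equation}\label{eq:cover}
\sqrt c,\qquad\sqrt{h_4},\qquad\text{the roots of }x^3+f_2x+h_3,\qquad
\text{nothing},\qquad\sqrt{h_2}.
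\end{equation}
Until section \ref{sec:compactification} we freely replace $B$ and
$\widetilde B$ by dense open subsets.

\subsection{Higgs bundles.}\label{subsec:higgs}
Let $T\subset G$ be a maximal torus, $W$ the Weyl group and $\Lambda$ the coroot
lattice. For $g=2,\ldots,6$ the lattice $\Lambda$ has type
$E_8,E_6,D_4,A_2,A_2$. The roots lie in $\Lambda^*$. They are the vectors of
norm $2$ in $\Lambda$ and, if $G=G_2$, also the six shortest vectors of
$\Lambda^*$. All roots are primitive in $\Lambda^*$ and all coroots are
primitive in $\Lambda$. So the fixed group $T^{s_\alpha}=\ker\alpha$ of a
reflection is connected. For $g\ge3$ one has $\Aut(\Lambda)=W\rtimes\Gamma$.

A Higgs bundle in the sense of Donagi and Gaitsgory is a $G$-bundle $Q$ with a
subbundle $\gothc\subset\ad Q$ whose fibres are centralisers of regular
elements. It determines a cameral cover, that is, a $W$-cover locally induced
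from $\Lambda_\IC\to\Lambda_\IC/W$. Fix a cameral cover $\rho:C\to\IP^1$, and
let $\kt$ be the group scheme over $\IP^1$ of $W$-equivariant maps $C\to T$. We
use the following facts, valid for simply connected $G$ (\cite{DG}, Theorems 4.4
and 11.6).
\begin{enumerate}
\item The Higgs bundles, together with an identification of their cameral cover
with $C$, form a gerbe with band $\kt$.
\item For each of them, $\kt$ is the centraliser of $\gothc$ in $\Aut(Q)$. In
particular $\gothc=(\rho_*\ko_C\tensor\Lambda)^W$.
\end{enumerate}

\subsection{Symplectic varieties.}\label{subsec:sacca}
We use the notion of symplectic variety of \cite{BeauvilleSymp}. A form on a
smooth variety is {\sl extendable} if it extends holomorphically to a smooth
compactification. Theorem 1 of \cite{Sacca} contains the following statement.

Let $B$ be normal and projective, and let $B'\subset B$ be open with complement
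of codimension $\ge2$. Let $Y'$ be a quasi-projective $\IQ$-factorial terminal
symplectic variety whose form is extendable. Suppose that $Y'\to B'$ is
surjective, and is a Lagrangian fibration over a dense open set. Then $Y'$ is
open in a projective $\IQ$-factorial terminal symplectic variety $Y$ with a
Lagrangian fibration over $B$. If $Y$ is birational to a projective symplectic
manifold, then $Y$ is smooth.

\subsection{Strategy.}
The equation $y^2=x^3+Fx+H$ defines a del Pezzo fibration that contains $S_0$.
In section \ref{sec:cameral} we attach to it a cameral curve and a principally
polarised abelian variety $P_b$, of some dimension $d$.

In section \ref{sec:bundles} we embed a torsor under the family of the $P_b$
into a moduli space of $G$-bundles of dimension $2d$. This gives $d\ge n$. In
section \ref{sec:fano} we find an open part of the del Pezzo fibration in a
degeneration of Fano threefolds. This gives $d\le n$. The equality $d=n$ then
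shows both that our bundles are dense in a component and that the intermediate
Jacobians converge to $P_b$.

Section \ref{sec:compactification} compactifies the resulting family of
integrable systems, and section \ref{sec:resolutions} contains the proof of
Theorem B.

\section{Del Pezzo fibrations and cameral curves}\label{sec:cameral}

\subsection{The period map.}
Let $b\in\widetilde B$ be general. For $s\in\IP^1$ we regard $F$ and $H$ as
binary forms of degree $4$ and $6$. If $g\ge3$ we do so by homogenising with a
new variable $u$. If $g=2$ we restrict them to $\{s\}\times\IP^1$. The surfaces
$$D_s=\{y^2=x^3+Fx+H\}\subset\IP(1,1,2,3)$$
form a fibration $D\to\IP^1$ into del Pezzo surfaces of degree one. The divisor
$t=0$ in $D$ is $S_0$, and $E_s$ is an anticanonical curve on $D_s$.

For $g=3,4,5,6$ the surface $D_s$ has a singular point on the curve $u=0$, of
type $R=A_2,D_4,E_6,E_6$ respectively. The only exception occurs for $g=5$ at
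the two zeros of $h_2$, where the type is $E_7$. We put
$Z_s=D_s\setminus\{u=0\}$. Apart from the exception, this affine surface is a
deformation, by terms of lower weight, of a simple singularity of type
$E_6,D_4,A_2,A_2$. If it is smooth it is therefore a Milnor fibre, and
$H_2(Z_s,\IZ)=\Lambda$. On the minimal resolution of $D_s$ the lattice $\Lambda$
is the orthogonal complement of $R$ in $K^\perp=E_8$, and $\Lambda^*=E_8/R$. We
ignore the sign of the intersection form.

For $g=2$ we put $R=0$, and let $Z_s$ be the complement of the base point of
$|-K_{D_s}|$. If it is smooth, then $H_2(Z_s,\IZ)=\Lambda\oplus\IZ K$.

Let $U\subset\IA^1$ be the set of $s$ such that $Z_s$ is smooth and, if $g=5$,
such that $h_2(s)\ne0$. The lattices $\Lambda$ form a local system on $U$. Its
structure group is $W$. For $g=2,5$ this holds because $W=\Aut(\Lambda)$. For
$g=3,4,6$ the group $W$ is the kernel of the action on $\Lambda^*/\Lambda$. The
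non-zero elements of $\Lambda^*/\Lambda$ correspond to the reduced exceptional
components of the Kodaira fibre over $u=0$, and these are labelled by the roots
in \eqref{eq:cover}.

Let $\rho:C\to\IP^1$ be the smooth compactification of the $W$-cover of $U$ so
defined. Restricting line bundles to $E_s$ gives a homomorphism
$E_8\to\Pic^0(E_s)$ that kills $R$. We obtain a $W$-equivariant map
$$p:C\lra\Hom(\Lambda^*,\Pic^0(S_0/\IP^1)),$$
defined at first over $U$. For $\lambda\in\Lambda$ the abelian integral
$\int dx/y$ of the point $\lambda(p)$ is, up to the factor $2\pi i$, the period
of $dx\wedge dt/(yt)$ over a cycle in $Z_s\setminus E_s$ that represents
$\lambda$. For $g=2$ one reads $dr/(r-s)$ in place of $dt/t$.

\begin{lemma}\label{lem:generic}---
\begin{enumerate}
\item At each branch point $s$ of $\rho$ the curve $E_s$ is smooth, and the
local monodromy is a reflection. So $C$ is a cameral cover and $p$ is defined on
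all of $C$.
\item For each root $\alpha$, the section $\alpha(p)$ vanishes exactly at the
fixed points of $s_\alpha$, and there to first order.
\item $C$ is connected, and $\lambda(p)$ is not identically zero for any
$\lambda\in\Lambda^*\setminus0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $(f_0,h_0)$ varies along with $b$, the values of the coefficients of $F$
and $H$ at any $s$ can be prescribed freely. So a general fibration avoids any
given locus of codimension two in the space of coefficients, and is transversal
to any given hypersurface. The singular surfaces $Z_s$ form an irreducible
hypersurface. Its general member has a single node, which lies off $E_s$, and
has $E_s$ smooth.

Let $Z_{s_0}$ be such a fibre. By transversality $D$ is smooth at the node. The
monodromy is the reflection in the vanishing cycle $\alpha$. The form
$dx\wedge dt/(yt)$ generates the canonical sheaf at the node, so its period over
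$\alpha$ is a unit times $\sqrt{s-s_0}$. Thus $\alpha(p)$ has a simple zero on
$C$.

Conversely, let $\alpha\in\Lambda$ have norm $2$, and suppose that $\ko(\alpha)$
is trivial on $E_s$. If neither $\alpha$ nor $-\alpha$ were effective on the
minimal resolution of $D_s$, then by Riemann--Roch $\ko(\alpha)$ and
$\ko(\alpha+K)$ would have no cohomology. This contradicts
$H^0(\ko_{E_s})\ne0$. So $\pm\alpha$ is a sum of $(-2)$-curves. Being orthogonal
to $R$, it is the class of the node.

2. Let $g=5$ and write $h_2(s)=\gamma^2$. Then $Z_s$ is a conic bundle over the
$x$-line. Its three singular fibres consist of the lines
$$y=\pm\Big(\gamma t+\frac{h_1+f_1x}{2\gamma}\Big),$$
whose classes are the short roots. They meet $E_s$ in the points
$\pm p_1,\pm p_2,\pm p_3$, where $p_1,p_2,p_3$ lie on the line
$2\gamma y=h_1+f_1x$. This line contains the origin of $E_s$ only if $\gamma=0$.
Near a zero of $h_2$ the point $p_1$, say, has the local coordinate
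$x/y=2\gamma/f_1+\ldots$ at the origin. The points $p_2$ and $p_3$ tend to two
opposite points that are not of order two. The monodromy
$(p_1,p_2,p_3)\mapsto(-p_1,-p_3,-p_2)$ is the reflection in a short root. This
root vanishes to first order in $\gamma$, and no other pair of roots vanishes.
This completes the proof of (1) and (2).

3. The monodromy group of the general fibration contains that of any special
one. Specialise to the family over a general affine line in the base of the
semiuniversal deformation of the simple singularity of type $\Lambda$. For $g=2$
we take $y^2=x^3+r^5$. The degrees of the coefficients allow this. By the
Lefschetz theorem the monodromy of this family is the Weyl group of the lattice
$\Lambda$. For $g=5$, step 2 supplies the missing reflections. So $C$ is
connected.

The $\lambda$ with $\lambda(p)=0$ form a $W$-stable sublattice. If it were
non-zero it would have finite index, and $p$ would be torsion. This contradicts
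(2).
\end{proof}

\begin{lemma}\label{lem:torelli}---
Let $b,b'\in\widetilde B$ be general. If their period maps give the same point
of $\Hom(\Lambda^*,E_s)/W$ for general $s$, then $b=b'$.
\end{lemma}

\begin{proof}
A Gorenstein del Pezzo surface of degree one with rational double points,
together with an anticanonical embedding of $E_s$ sending the origin to the base
point, is determined by its point in $\Hom(E_8,E_s)/W(E_8)$
\cite{Merindol,FM}. So there is an isomorphism $D_s\isom D'_s$ that is the
identity on $E_s$. It is given by an automorphism $m_s$ of the anticanonical
pencil that fixes the member $E_s$.

Let $g\ge3$. Then $m_s$ also fixes the member $u=0$, so it has the form
$t\mapsto\mu(s)t$. The function $\mu=h_1'/h_1=f_1'/f_1$ is constant, because
$f_1$ and $h_1$ have no common zero. Hence $b$ and $b'$ differ by an element of
$\Gamma$. This element is trivial, since $p$ is injective on $\Lambda^*$ at a
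very general point of $C$.

Let $g=2$. The automorphism $m_s\in\PGL_2$ is unique for general $s$, so it
depends rationally on $s$. Every fibre of $D$ and $D'$ has at most a node. So
all the pairs of binary forms involved are stable for $\PGL_2$. The action on
the stable locus is proper, and therefore $m$ extends to a morphism
$\IP^1\to\PGL_2$. This morphism is constant. As $m_s$ fixes the point $r=s$ for
every $s$, it is the identity.
\end{proof}

\subsection{The Prym variety.}
Let $j:U\to\IP^1$ be the inclusion, and put
$$L_b=H^1(\IP^1,j_*\Lambda)/\text{torsion}.$$
This is a quotient of $H^1_c(U,\Lambda)$, and a lattice in the Hodge structure
$(H^1(C,\IQ)\tensor\Lambda)^W$. Let $P_b=H^1(\IP^1,\gothc)/L_b$ be the
associated abelian variety, let $d=\dim P_b$, and let $P\to\widetilde B$ be the
family of the $P_b$.

\begin{lemma}\label{lem:unimodular}---
The intersection form on $L_b$ is unimodular.
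\end{lemma}

\begin{proof}
The local coinvariants $\Lambda^*/\IZ\alpha$ are torsion free. So
$H^1(j_*\Lambda^*)$ is saturated in $H^1(U,\Lambda^*)$. By Poincar\'e duality it
is, modulo torsion, the dual of $L_b$. The sequence
$$0\lra j_*\Lambda\lra j_*\Lambda^*\lra j_*(\Lambda^*/\Lambda)\lra0$$
is exact. Indeed, a vector of norm $2$ has scalar product $1$ with some vector
of $\Lambda$, and the reflection in a short root of $G_2$ has no invariants in
$\Lambda^*/\Lambda$. For $g\ne5$ the last sheaf is constant. For $g=5$ it is the
local system $\IZ/3$ on $\IC^*$ with monodromy $-1$, extended by zero. In both
cases its $H^1$ vanishes. So $L_b$ maps onto its dual.
\end{proof}

\section{Principal bundles}\label{sec:bundles}

\subsection{The construction.}
As the groups $T^{s_\alpha}$ are connected, there is an exact sequence of
analytic sheaves
$$0\lra j_*\Lambda\lra\gothc\lra\kt\lra0.$$
Since $H^2(j_*\Lambda)=\Lambda_W=0$, it gives $H^1(\kt)=P_b$ and $H^2(\kt)=0$.
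By \ref{subsec:higgs} and GAGA, the Higgs bundles $Q$ with cameral cover $C$
form a torsor under $P_b$. The pairs $(b,Q)$ form a torsor $M^0\to\widetilde B$
under $P$, of dimension $n+d$.

The map $p$ defines a $T$-bundle on $S_0\times_{\IP^1}C$ that is trivialised
along the zero section. The trivialisation makes it $W$-equivariant. Locally on
$S_0$ it has equivariant sections. This is clear away from the branch points.
Over a branch point the obstruction lies in the finite group
$H^1(\langle s_\alpha\rangle,T)$. It is constant along $E_s$, and it vanishes
at the origin. So the equivariant sections form a $\pi^*\kt$-torsor $\kp$ on
$S_0$. We twist $\pi^*Q$ by it and obtain a $G$-bundle
$$\ke=\kp\times^{\pi^*\kt}\pi^*Q.$$

\begin{proposition}\label{prop:bundles}---
The bundle $\ke$ is stable, and
$$h^0(\ad\ke)=0,\qquad h^1(\ad\ke)=2d,\qquad d=h^\vee c_2(\ke)-\dim G.$$
The morphism $(b,Q)\mapsto\ke$ from $M^0$ to the moduli space is injective, and
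the images of the fibres of $M^0\to\widetilde B$ are Lagrangian. In particular
$d\ge n$.
\end{proposition}

\begin{proof}
1. Let $\ell$ be the rank of $G$. We claim that $h^0(E_s,\ad\ke)=\ell$ for all
$s$. If $s$ is not a branch point, then
\begin{equation}\label{eq:splitting}
\ad\ke|_{E_s}=\ko^{\ell}\oplus\bigoplus_\alpha\alpha(p).
\end{equation}
The line bundles $\alpha(p)$ are non-trivial of degree zero by Lemma
\ref{lem:generic}, so they have no sections.

At a branch point $\kt_s=\ker\alpha\times\IG_a$, where $\IG_a$ is the root
subgroup of $\alpha$. Decompose the Lie algebra of $G$ under $\ker\alpha$. The
non-zero weights give successive extensions of line bundles $\beta(p)$ with
$\beta\ne\pm\alpha$. These have no sections. The zero weight gives
$\ko^{\ell-1}$ plus the symmetric square of an extension of $\ko$ by $\ko$. The
class of this extension is that of the $\IG_a$-part of $\kp$. Up to a non-zero
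factor it is the derivative of $\alpha(p)$ along $C$, which is non-zero by Lemma
\ref{lem:generic}. So the symmetric square has exactly one section. This proves
the claim.

2. Since $\kt$ acts trivially on $\gothc$, we have
$\pi^*\gothc\subset\ad\ke$. Step 1 and relative duality give
$$\pi_*\ad\ke=\gothc,\qquad R^1\pi_*\ad\ke=\gothc^*\tensor K_{\IP^1}.$$
We have $h^0(\gothc)=0$ because $C$ is connected, and $h^1(\gothc)=d$. The Leray
spectral sequence gives the values of $h^0$ and $h^1$. The formula for $d$
follows from $\chi(\ad\ke)=2\dim G-2h^\vee c_2(\ke)$. The tangent space to a
fibre is $H^1(\IP^1,\gothc)\subset H^1(\ad\ke)$. It is isotropic for the cup
product, since $\IP^1$ is a curve.

3. Let $\gothp\subset\ad\ke$ be the subsheaf defined by a reduction to a proper
parabolic subgroup. By \eqref{eq:splitting} we have
$c_1(\gothp)\cdot\varphi\le0$. Suppose that equality holds. For general $s$ the
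line bundles $\alpha(p)$ are distinct. So $\gothp|_{E_s}$ is a sum of some of
them and of a subbundle of $\ko^\ell$. Then $\gothp$ is normalised by the torus
$\kt_s$, and its set of roots is invariant under the monodromy group $W$. This
is impossible. Hence $c_1(\gothp)\cdot\varphi\le-1$. The degrees of subsheaves
of $\ad\ke$ with respect to $\sigma+3\varphi$ are bounded above, uniformly on
$M^0$. Therefore $c_1(\gothp)\cdot(\sigma+N\varphi)<0$ for $N\gg0$, and $\ke$ is
stable.

4. The bundle $\ke|_{E_s}$ determines the point $p$ modulo $W$. So $\ke$
determines $b$, by Lemma \ref{lem:torelli}. It also determines
$Q=\ke|_\sigma$ and $\gothc=\pi_*\ad\ke$. The line bundles in
\eqref{eq:splitting} fix the identification of the cameral cover with $C$. This
proves injectivity. The moduli space has dimension $2d$ at $\ke$, so
$n+d\le2d$.
\end{proof}

\begin{proposition}\label{prop:section}---
For $g=3,4,6$ the torsor $M^0$ is trivial. The isomorphism $M^0\isom P$ can be
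chosen so that the action of $\Gamma$ on $P$ becomes the action of $\Out(G)$ on
bundles.
\end{proposition}

\begin{proof}
In these cases every $Z_s$ is a deformation of the simple singularity of type
$G$. The periods of $dx\wedge dt/y$ identify the base of its semiuniversal
deformation with $\Lambda_\IC/W$ \cite{Looijenga}. This form has weight
$4+g-6$ with respect to $\ko_{\IP^1}(1)$. So its periods define an equivariant
map $C\to\Lambda_\IC\tensor\ko_{\IP^1}(g-2)$, which exhibits $C$ as the cameral
curve of a point of the Hitchin base for $\ko_{\IP^1}(g-2)$.

Fix a pinning of $G$. The Kostant section attaches to this point an everywhere
regular Higgs field, and hence a Higgs bundle with cameral cover $C$. No square
root of a line bundle has to be chosen, because half the sum of the positive
coroots lies in $\Lambda$ for $E_6$, $D_4$ and $A_2$. So we get a section of
$M^0\to\widetilde B$. The Kostant section and the construction of $\ke$ commute
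with the automorphisms of $G$ that preserve the pinning.
\end{proof}

\section{Degenerations of Fano threefolds}\label{sec:fano}

\subsection{The equations.}
We write a binary form of degree $m$ as $v=\sum\binom miv_iX^{m-i}Y^i$. The
$k$-th transvectant is normalised by
$$(v,w)_k=\sum_{i=0}^k(-1)^i\binom kiv^{(i)}w^{(k-i)},\qquad
v^{(i)}=\sum_l\binom{m-k}lv_{i+l}X^{m-k-l}Y^l.$$
If $v$ and $w$ both have degree $m$ we put $[v,w]=(v,w)_m$. Let $a$ be the
generic form of degree $g$, and let $\eta=\frac12(a,a)_2$ be its Hessian. Let
$\Delta$ be the discriminant of the cubic, and let
$\operatorname{Cat}=\det(a_{i+k})_{0\le i,k\le2}$ be the catalecticant of the
quartic.

For $\eps\in\IC$ and $b\in A$ we define $V_{\eps,b}$ by the following
equations. It lies in $\IP(1,1,1,1,2,3)$ for $g=2$, and in $\IP^{g+1}$ with
coordinates $a_0,\ldots,a_g,t$ otherwise.
\begin{align*}
g=2:\quad&q+ct^2=\eps x,\qquad y^2=x^3+Fx+H;\\
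g=3:\quad&\Delta+\eps^4\textstyle\sum_jt^j[\eta a^{2-j},f_j]
+\eps^6\sum_jt^j[a^{4-j},h_j]=0;\\
g=4:\quad&\tfrac12(a,a)_4+\eps^4\textstyle\sum_jt^j[a^{2-j},f_j]=0,\qquad
\operatorname{Cat}+\eps^6\sum_jt^j[a^{3-j},h_j]=0;\\
g=5:\quad&\tfrac12(a,a)_4+\eps^4\big((\eta,f_0)_6+t(a,f_1)_3\big)
+\eps^6\big((a^2,h_0)_{10}+t(a,h_1)_5+t^2h_2\big)=0;\\
g=6:\quad&\tfrac12(a,a)_4+\eps^4t(a,f_1)_2+\kappa\eps^8t^2f_1^2=0,\\
&\tfrac12(a,a)_6+\eps^4[\eta,f_0]+\eps^6\textstyle\sum_jt^j[a^{2-j},h_j]=0.
\end{align*}
For $g=5$ the left side is a binary quadratic, so this is a system of three
quadrics.

For $g=6$ the constant $\kappa$ is chosen as follows. The Pl\"ucker equations of
$\Gr(2,S^4)\subset\IP(S^6\oplus S^2)$ form an equivariant quadratic map to
$S^4$. At a point $(a,w)$ it is a linear combination of $(a,a)_4$, $(a,w)_2$ and
$w^2$. The first coefficient is non-zero since the Grassmannian does not contain
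$\IP(S^6)$. The second is non-zero since $w\mapsto-w$ is not induced by an
automorphism of $S^4$. After rescaling $w$ the equations read
$\frac12(a,a)_4+(a,w)_2+\kappa w^2=0$. So $V_{\eps,b}$ is a quadric section of a
linear section of the cone over the Grassmannian. The section $w=0$ of the
Grassmannian is the smooth quintic del Pezzo threefold $V_5$ \cite{MU}.

For $\eps\ne0$ let $S_\eps$ be the surface $t=0$. It does not depend on $b$. If
$g\ge3$ it tends for $\eps\to0$ to the tangent developable $\Sigma$ of the
rational normal curve.

\subsection{Passage to the weighted normal cone.}\label{subsec:cone}
Let $g\ge3$. On the chart $a_0=1$ put $s=a_1$, and apply the substitution
$X\mapsto X-sY$ to all forms. This preserves the equations. The coefficients of
$a$ become $(1,0,c_2,\ldots,c_g)$, and $s,c_2,\ldots,c_g,t$ are coordinates on
the chart. The last coefficients of $f_j$ and $h_j$ become their values at
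$(-s,1)$, which we write as $f_j(s)$ and $h_j(s)$.

Now put $c_i=\eps^iz_i$ and divide each equation by the largest possible power
of $\eps$. For $g=6$ we keep only the first three Pl\"ucker equations. They
express $c_4,c_5,c_6$ by the other coordinates, and so they define the
Grassmannian on the chart. At $\eps=0$ we find
\begin{align*}
g=3:\quad&z_3^2+4z_2^3+Fz_2+H=0;\\
g=4:\quad&z_4+3z_2^2+F=0,\qquad z_2z_4-z_3^2-z_2^3+H=0;\\
g=5:\quad&z_4+3z_2^2+tf_1=0,\qquad z_5+2z_2z_3=0,\qquad
3z_3^2-4z_2z_4+Fz_2+H=0;\\
g=6:\quad&z_4+3z_2^2+tf_1=0,\qquad z_5+2z_2z_3=0,\qquad
z_6-9z_2z_4+8z_3^2+6tf_1z_2=0,\\
&z_6+15z_2z_4-10z_3^2+f_0z_2+H=0.
\end{align*}
Eliminating $z_4,\ldots,z_g$ for $g=4,5,6$ leaves, respectively,
\begin{equation}\label{eq:limit}
\begin{aligned}
z_3^2+4z_2^3+Fz_2-H&=0,\\
3z_3^2+12z_2^3+(f_0+5tf_1)z_2+H&=0,\\
18z_3^2+72z_2^3-(f_0-30tf_1)z_2-H&=0.
\end{aligned}
\end{equation}
We absorb the non-zero constants into $z_2$, $z_3$, $f_j$ and $h_j$. Then the
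limit is in all cases the threefold $y^2=x^3+Fx+H$.

Write $Z_U=\bigcup_{s\in U}Z_s$. We have found a morphism to the $\eps$-line
that is smooth along $Z_U$, has $Z_U$ as an open part of its central fibre, and
has open subsets of the $V_{\eps,b}$ as its other fibres. For $g=2$ the family
$V_{\eps,b}$ itself has these properties.

\begin{lemma}\label{lem:versal}---
For general $\eps$ the surface $S_\eps$ is a general K3 surface of genus $g$.
If an isomorphism $V_{\eps,b}\isom V_{\eps,b'}$ is the identity on $S_\eps$,
then $b$ and $b'$ differ by rescaling $t$. The same is true for points $b,b'$
with values in the dual numbers.
\end{lemma}

\begin{proof}
1. Let $I$ be the ideal and $R_\eps$ the coordinate ring of $S_\eps$. Let
$\Der_{<0}$ be the space of derivations of negative degree from the ambient
polynomial ring to $R_\eps$. The linear parts of the equations in $b$, with the
powers of $\eps$ omitted, define a graded linear map
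\begin{equation}\label{eq:normal}
A\oplus\Der_{<0}\lra\Hom(I/I^2,R_\eps).
\end{equation}
We claim that it is injective. The rings $R_\eps$ form a flat family, being
complete intersections in a polynomial ring or in the coordinate ring of $V_5$.
So it suffices to treat $\eps=0$.

Let $g\ge3$. On the chart of \ref{subsec:cone} the surface $\Sigma$ is the
product of the $s$-line and a cuspidal cubic. A first order deformation has a
class in $\IC[s,c_2,c_3]/(c_3,c_2^2)$, and this class vanishes for derivations.
By the computation in \ref{subsec:cone}, the class of $(f_j,h_j)$ has a non-zero
multiple of $h_j(s)$ as its constant term. If $h_j=0$, the class is a non-zero
multiple of $f_j(s)c_2$. Finally $\Der_{<0}$ injects, because $\Sigma$ is not a
cone.

Let $g=2$. In a relation, the first equation shows that $c$ and the coefficients
of the $\partial/\partial a_i$ vanish. In the second equation, the terms with
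$y$ and with $x^2$ show that the coefficients of $\partial/\partial y$ and
$\partial/\partial x$ vanish. Then all $f_j$ and $h_j$ vanish too.

2. An isomorphism as in the lemma induces an isomorphism of anticanonical
rings. After rescaling, it fixes $t$ and is the identity modulo $t$. Consider
the lowest power of $t$ in which it differs from the identity, or in which $b$
differs from $b'$. This would give a non-zero element of the kernel of
\eqref{eq:normal}. So $b=b'$.

3. The argument of step 1 applies to $j=0$ as well. It shows that the
$22$-dimensional space $S^8\oplus S^{12}$ meets the tangent space to the orbit
of $\Sigma$ trivially. For $g=3,4,5$ this orbit has dimension $g^2+2g-3$, and the
complete intersections form a smooth family of dimension $g^2+2g+19$. So the
surfaces $S_\eps$ dominate the moduli space. For $g=6$ the space
$S^8\oplus S^{12}$ and the equation of $\Sigma$ span $H^0(V_5,\ko(2))$, which
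has dimension $23$. For $g=2$ the branch curve is
$q^3+\eps^2f_0q+\eps^3h_0=0$, and the tangent space to the orbit of $q^3$ is
complementary to $qS^8\oplus S^{12}$.
\end{proof}

The smooth $V_{\eps,b}$ are prime Fano threefolds of genus $g$. The threefolds
containing $S_\eps$ form an irreducible family of dimension $n=\dim B$. By the
lemma, $B$ is birational to this family. So the family $J_\eps$ of the
intermediate Jacobians $J(V_{\eps,b})$ is the K3--Fano system of $S_\eps$.

\begin{theorem}\label{thm:limit}---
One has $d=n$. The families $J_\eps$ extend to a principally polarised abelian
scheme $\kj$ over an open subset of $\IA^1\times B$ that meets $\{0\}\times B$.
The pull-back to $\widetilde B$ of its special fibre $J_0$ is $P$.
\end{theorem}

\begin{proof}
By \ref{subsec:cone}, compact cycles in $Z_U$ can be moved into the nearby
fibres. This gives a map
$$\iota:H_3(Z_U,\IZ)\lra H_3(V_{\eps,b},\IZ)/\text{torsion}.$$
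It preserves intersection numbers, and its image is invariant under the
monodromy around $\eps=0$. By Poincar\'e duality it is the natural map from
$H^3_c(Z_U)$ to the limit cohomology, so it is a morphism of mixed Hodge
structures.

The fibration $Z_U\to U$ is locally trivial, and its fibres have homology in
degrees $0$ and $2$ only. So $H_3(Z_U,\IZ)=H_1(U,\Lambda)=H^1_c(U,\Lambda)$. For
$g=2$ we discard the summand that comes from $\IZ K$. Up to sign, the
intersection form is the pull-back of the non-degenerate form on $L_b$. Hence
$2d\le b_3(V_{\eps,b})=2n$. Together with Proposition \ref{prop:bundles} this
gives $d=n$.

It follows that $\iota$ has finite cokernel. So $\iota$ kills the radical of the
intersection form, and it induces an isometric embedding of $L_b$. By Lemma
\ref{lem:unimodular} this embedding is onto. In particular the monodromy around
$\eps=0$ is trivial. The variation of Hodge structure therefore extends across
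the general point of $\{0\}\times B$, and its fibre there is $L_b$.
\end{proof}

\begin{corollary}\label{cor:component}---
The bundles $\ke$ have $c_2=12-g$, and $M^0$ maps birationally to an
irreducible component $M$ of their moduli space. The group $\Gamma$ acts on $P$
with quotient $J_0$.
\end{corollary}

\begin{proof}
The equation $h^\vee c_2-\dim G=n$ and the table \eqref{eq:table} give the value
of $c_2$. The map from $M^0$ is injective, and both spaces have dimension $2n$.
The last assertion restates $P=J_0\times_B\widetilde B$.
\end{proof}

With Proposition \ref{prop:section} this proves parts (1) and (3) of Theorem A.
For $g=6$ the space $M_{3v_0}$ is irreducible (\cite{KLS}, Theorem 4.4), so $M$
is dense in it.

\section{Symplectic compactifications}\label{sec:compactification}

The following construction of the symplectic form is that of Donagi and Markman
\cite{DM} and of Markushevich \cite{Markushevich}. For extendability compare
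\cite{Sacca}, section 3.

\begin{lemma}\label{lem:form}---
Consider a smooth projective family of threefolds $V$ with $h^{3,0}=0$ over a
smooth variety $B^0$, containing a constant K3 surface $S$. Let $\Omega$ be a
relative $3$-form whose only pole is a simple pole along $S$, with constant
residue $\omega_S\ne0$. Let $L\subset H^3(V)$ be a subvariation of Hodge
structure. Then the abelian scheme of $L$ carries an extendable $2$-form. The
fibres are isotropic, and the induced map from $T_{B^0}$ to the bundle $F^2L$ of
invariant $1$-forms sends $\xi$ to the $L$-component of $\nabla_\xi\Omega$.
\end{lemma}

\begin{proof}
Let $T(S)$ be the transcendental part of $H^2(S,\IQ)$. It consists of residues,
since $\omega_S$ is a residue. So $H^3(V\setminus S)$ contains an admissible
extension of the constant variation $T(S)(-1)$ by $H^3(V)$. Its boundary map
gives a morphism of mixed Hodge structures $T(S)(-1)\to H^1(B^0,L)$. The group
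$H^1(B^0,L)(1)$ is a direct summand of $H^2$ of the abelian scheme. So the image
of $\omega_S$ is a class in $F^2W_2H^2$. Such a class is represented by a unique
holomorphic form on a smooth compactification. In the logarithmic de Rham
complex of $L$ the boundary of $\omega_S$ is represented by the $L$-component of
$\nabla\Omega$, which is a closed $1$-form with values in $F^2L$. This gives the
last assertion.
\end{proof}

\begin{proposition}\label{prop:special}---
$J_0$ carries an extendable $2$-form that is generically non-degenerate.
\end{proposition}

\begin{proof}
The fibres of $D\to\IP^1$ have rational double points. So $D$ has canonical
Gorenstein singularities, and they lie off $S_0$. The form
$\Omega=ds\wedge dx\wedge dt/(yt)$ generates $K_D(S_0)$. We apply Lemma
\ref{lem:form} to a simultaneous resolution of the threefolds $D$, and to the
image $L_b\tensor\IQ$ of $H^3_c(Z_U)$ in their cohomology. This gives a form on
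$P$. It descends to $J_0$. For $g\ge3$ this is because $D$ is defined over $B$.
For $g=2$ it is because $D\setminus S_0=V_{0,b}\setminus\{t=0\}$ and $\Omega$ do
not depend on the choice of a ruling.

Integration over the fibres shows that, up to a constant, the $L_b$-component of
$\nabla_\xi\Omega$ is the class of the $\Lambda_\IC$-valued $1$-form
$(\partial_\xi p)\,ds$ on $C$. This form is holomorphic, since it is the
contraction with $\xi$ of the $2$-form $p^*\omega_{S_0}$ on the family of
cameral curves. So its class vanishes only if $\partial_\xi p=0$. By Lemma
\ref{lem:torelli} and generic smoothness, this implies $\xi=0$ at a general
point $b$. As $d=n$, the form is non-degenerate there.
\end{proof}

\begin{proposition}\label{prop:general}---
For general $\eps$ the system $J_\eps$ is birational to a projective
$\IQ$-factorial terminal symplectic variety $Y_\eps$ with a Lagrangian fibration
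over $B$. The variety $Y_\eps$ is singular.
\end{proposition}

\begin{proof}
We drop $\eps$ from the notation for threefolds and surfaces.

1. Let $A'\subset A\setminus0$ be the set of $b$ for which $V_b$ is smooth, or
has a single node at which the total family is smooth. We claim that its
complement has codimension $\ge2$.

Singularities can occur only on the chart $t=1$. There we can add an arbitrary
affine linear function of the $a_i$ to the last equation without leaving the
family. For $g=5$ we choose a general basis of the net of quadrics, and the
statement holds up to translations of the $a_i$. Indeed, \eqref{eq:normal} is
bijective in degree $-1$, where both sides have dimension $18$. For $g=2$ we
replace $V_b$ by its branch surface in $\IP^3$.

Let $N$ be the variety defined by the remaining equations, or the ambient space
if there are none. It is smooth along $t=0$, so it has at most finitely many
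singular points, and it is smooth for general $b$. With $N$ fixed, the varieties
in question are hyperplane sections of the graph of a function on $N$. For every
$N$ the general one is smooth. For smooth $N$, the singular ones form the dual
variety of the graph. If this is a hypersurface, its general point gives a
section with a single node. The total family is smooth there, because the
constant term can be varied. This proves the claim.

2. Over $A'$ the intermediate Jacobians extend to a semi-abelian scheme. Its
bundle of invariant $1$-forms is the canonical extension of $F^2H^3$. Let $Y'$
be its quotient by $\IC^*$. We first work on a slice on which some coordinate of
weight one equals $1$. There $Y'$ is smooth. The $2$-form of Lemma
\ref{lem:form} is holomorphic on it, and induces the map
$\xi\mapsto\nabla_\xi\Omega$. We show that this map is injective at every point
$b$.

Suppose that $\nabla_\xi\Omega=0$, and that $V_b$ is smooth. Contraction with
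$\Omega$ identifies $T_{V_b}(-\log S)$ with $\Omega^2_{V_b}(\log S)$. The image
of $\nabla_\xi\Omega$ in $H^1(\Omega^2(\log S))$ is thus the Kodaira--Spencer
class of the pair $(V_b,S)$. So the pair is constant to first order in the
direction $\xi$. The trivialisation is the identity on $S$, which has no vector
fields. Lemma \ref{lem:versal} gives $\xi=0$.

Suppose now that $V_b$ has a node. The period of $\Omega$ over the vanishing
cycle is a reduced equation of the discriminant. It is killed by $\xi$, so $\xi$
is tangent to the discriminant. Along the discriminant we choose locally a
family of small resolutions $\widetilde V$. These are Moishezon manifolds with
$K=-S$. The group $H_3(\widetilde V\setminus S)$ is generated by cycles that
avoid the exceptional curve. Their periods extend holomorphically across the
discriminant, and they are killed by $\xi$ too. So $\nabla_\xi\Omega=0$ in
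$H^3(\widetilde V\setminus S)$. As before, $(\widetilde V,S)$ is constant to
first order. Hence so is its anticanonical model $(V_b,S)$, and $\xi=0$.

3. The slices cover $Y'$ up to codimension $\ge10$. So $Y'$ is a symplectic
variety with quotient singularities in codimension $\ge10$. It is
$\IQ$-factorial and terminal. By \ref{subsec:sacca} it is open in a variety
$Y_\eps$ with the required properties.

4. Let $b$ be general among the points of $A$ fixed by $-1\in\IC^*$. The
equations of $V_b$ are even in $t$, and $V_b$ is smooth by Bertini's theorem.
The element $-1$ fixes the origin of $J(V_b)$, and its fixed locus has
codimension $\ge2$. So $Y'$ is singular at the image of this point.
\end{proof}

The next theorem is part (2) of Theorem A. Its proof follows the use of minimal
models in \cite{KLSV}.

\begin{theorem}\label{thm:family}---
After a finite base change there is a flat projective family $\kx$ of
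symplectic varieties over a neighbourhood of $\eps=0$ whose fibre $X_\eps$ is
birational to $J_\eps$. This includes $\eps=0$.
\end{theorem}

\begin{proof}
Compactify $\kj$ over the $\eps$-line and apply semistable reduction. Since
$\kj$ is smooth over the line along $J_0$, some component of the central fibre
is birational to $J_0$. By Proposition \ref{prop:general} the generic fibre has
a good minimal model with trivial canonical class. By \cite{HX}, Theorem 1.1, a
projective klt family with a good minimal model over a dense open subset of the
base has one over the whole base. A relative minimal model program with scaling
leads to such a model $\kx$, and $K_\kx$ is relatively $\IQ$-trivial. The central
fibre is numerically trivial over the base, so the pair formed by $\kx$ and its
central fibre remains dlt.

By Proposition \ref{prop:special}, a smooth projective model of $J_0$ has a
non-zero canonical form. So $J_0$ is not uniruled, and it is not contracted by
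the program. Let $X_0$ be its transform. It is normal, and by adjunction
$K_{X_0}+\Theta\equiv0$. Here $\Theta$ is effective and contains the
intersection of $X_0$ with the other components. If $\Theta$ were non-zero,
$X_0$ would be uniruled. So $X_0$ is the whole central fibre, and
$K_{X_0}\equiv0$.

The $n$-th power of the $2$-form of Proposition \ref{prop:special} is a non-zero
section of $K_{X_0}$. It therefore has no zeros on the regular locus. The form
extends to a resolution, so $X_0$ is symplectic. After shrinking the base, the
same argument applies to the other fibres.
\end{proof}

\section{Symplectic resolutions}\label{sec:resolutions}

\begin{theorem}\label{thm:noresolution}---
Neither $X_0$ nor the general fibre $X_\eps$ is birational to a projective
symplectic manifold. In particular, they have no projective symplectic
resolution.
\end{theorem}

\begin{proof}
For general $\eps$ this follows from \ref{subsec:sacca}, since $Y_\eps$ is
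singular.

Suppose that $X_0$ is birational to a projective symplectic manifold. A
projective $\IQ$-factorial terminal symplectic variety with this property is
smooth (\cite{GLR}, 6.4). So a $\IQ$-factorial terminalisation
$\widetilde X_0\to X_0$ is a symplectic resolution. By a theorem of Namikawa
(\cite{Namikawa}, Theorem 2.2), contraction defines a finite surjective map from
the Kuranishi space of $\widetilde X_0$ to that of $X_0$. Hence all fibres
$X_\eps$ near $X_0$ are resolved by K\"ahler symplectic manifolds. These are
Moishezon, and so projective. This contradicts the first case.
\end{proof}

This proves Theorem B.

\begin{remark}---
1) Theorem \ref{thm:limit} and the proof of Proposition \ref{prop:section} show
that the intermediate Jacobians of quartic threefolds specialise, inside the
moduli space of principally polarised abelian varieties, to fibres of the
Hitchin system for $E_6$ and $\ko_{\IP^1}(1)$. For genus $4$ one finds $\Spin_8$
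and $\ko_{\IP^1}(2)$. For genus $6$ one finds $\SL_3$ and $\ko_{\IP^1}(4)$, that
is, Jacobians of trigonal curves of genus $10$.

2) The number $c_2=12-g$ is the degree of $h_1$. It is also the number of
singular points that a general Fano threefold containing the tangent
developable acquires on the rational normal curve \cite{IS}.

3) Theorem A connects bundles and threefolds by deforming the K3 surface. We do
not know whether there is a direct construction. Does a general prime Fano
threefold of genus $g$ carry an $n$-dimensional family of $G$-bundles with
$-K_V\cdot c_2=12-g$ whose Abel--Jacobi map is dominant?
\end{remark}

\begin{thebibliography}{99}

\bibitem{BeauvilleSymp} A.~Beauville, Symplectic singularities. Invent.\ math.\
139 (2000), 541 -- 549.

\bibitem{Beauville} A.~Beauville, Fano threefolds and K3 surfaces. In: The Fano
Conference, Univ.\ Torino 2004, 175 -- 184.

\bibitem{Carini} R.~Carini, Irreducible symplectic varieties via K3-del Pezzo
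double covers. arXiv:2606.18357.

\bibitem{CD} G.~Curio, R.~Donagi, Moduli in $N=1$ heterotic/F-theory duality.
Nuclear Phys.\ B 518 (1998), 603 -- 631.

\bibitem{Deligne} P.~Deligne, La s\'erie exceptionnelle de groupes de Lie.
C.~R.~Acad.\ Sci.\ Paris 322 (1996), 321 -- 326.

\bibitem{Donagi} R.~Donagi, Principal bundles on elliptic fibrations. Asian J.\
Math.\ 1 (1997), 214 -- 223.

\bibitem{DG} R.~Donagi, D.~Gaitsgory, The gerbe of Higgs bundles. Transform.\
Groups 7 (2002), 109 -- 153.

\bibitem{DM} R.~Donagi, E.~Markman, Spectral covers, algebraically completely
integrable, Hamiltonian systems, and moduli of bundles. In: Lecture Notes in
Mathematics 1620, Springer Verlag 1996, 1 -- 119.

\bibitem{FM} R.~Friedman, J.~Morgan, Exceptional groups and del Pezzo surfaces.
Contemp.\ Math.\ 312 (2002), 101 -- 116.

\bibitem{FMW} R.~Friedman, J.~Morgan, E.~Witten, Vector bundles and F theory.
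Comm.\ Math.\ Phys.\ 187 (1997), 679 -- 743.

\bibitem{GLR} D.~Greb, Ch.~Lehn, S.~Rollenske, Lagrangian fibrations on
hyperk\"ahler manifolds -- on a question of Beauville. Ann.\ Sci.\ \'Ec.\ Norm.\
Sup\'er.\ 46 (2013), 375 -- 403.

\bibitem{HX} C.~Hacon, C.~Xu, Existence of log canonical closures. Invent.\
math.\ 192 (2013), 161 -- 195.

\bibitem{IM} A.~Iliev, L.~Manivel, Prime Fano threefolds and integrable systems.
Math.\ Ann.\ 339 (2007), 937 -- 955.

\bibitem{IS} A.~Iliev, C.~Schuhmann, Tangent scrolls in prime Fano threefolds.
math.AG/0005040.

\bibitem{IP} V.~Iskovskikh, Yu.~Prokhorov, Fano varieties. Encyclopaedia of
Mathematical Sciences 47. Springer Verlag 1999.

\bibitem{JR} P.~Jahnke, I.~Radloff, Gorenstein Fano threefolds with base points
in the anticanonical system. Compos.\ Math.\ 142 (2006), 422 -- 432.

\bibitem{KLS} D.~Kaledin, M.~Lehn, Ch.~Sorger, Singular symplectic moduli spaces.
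Invent.\ math.\ 164 (2006), 591 -- 614.

\bibitem{Kanev} V.~Kanev, Intermediate Jacobians and Chow groups of threefolds
with a pencil of del Pezzo surfaces. Ann.\ Mat.\ Pura Appl.\ 154 (1989),
13 -- 48.

\bibitem{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a, C.~Voisin, Remarks on
degenerations of hyper-K\"ahler manifolds. Ann.\ Inst.\ Fourier 68 (2018),
2837 -- 2882.

\bibitem{LSV} R.~Laza, G.~Sacc\`a, C.~Voisin, A hyper-K\"ahler compactification
of the intermediate Jacobian fibration associated with a cubic 4-fold. Acta
Math.\ 218 (2017), 55 -- 135.

\bibitem{Looijenga} E.~Looijenga, A period mapping for certain semi-universal
deformations. Compos.\ Math.\ 30 (1975), 299 -- 316.

\bibitem{Markushevich} D.~Markushevich, An integrable system of K3-Fano flags.
Math.\ Ann.\ 342 (2008), 145 -- 156.

\bibitem{Merindol} J.-Y.~M\'erindol, Les singularit\'es simples elliptiques,
leurs d\'eformations, les surfaces de del Pezzo et les transformations
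quadratiques. Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 15 (1982), 17 -- 44.

\bibitem{MV} D.~Morrison, C.~Vafa, Compactifications of F-theory on Calabi--Yau
threefolds II. Nuclear Phys.\ B 476 (1996), 437 -- 469.

\bibitem{MU} S.~Mukai, H.~Umemura, Minimal rational threefolds. In: Lecture Notes
in Mathematics 1016, Springer Verlag 1983, 490 -- 518.

\bibitem{Namikawa} Y.~Namikawa, Deformation theory of singular symplectic
$n$-folds. Math.\ Ann.\ 319 (2001), 597 -- 623.

\bibitem{OG} K.~O'Grady, Desingularized moduli spaces of sheaves on a K3.
J.\ reine angew.\ Math.\ 512 (1999), 49 -- 117.

\bibitem{Sacca} G.~Sacc\`a, Compactifying Lagrangian fibrations.
arXiv:2411.06505.

\bibitem{Shah} J.~Shah, Degenerations of K3 surfaces of degree 4. Trans.\ Amer.\
Math.\ Soc.\ 263 (1981), 271 -- 308.

\end{thebibliography}

\end{document}
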